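\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\ball}{\mathbb{B}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}

\title{A Short Proof of the Diameter Bounds\\ for Random Spherical Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subseteq\R^n$ be cut out by a Poisson number, with mean
$m\ge 2^{\Omega(n)}$, of half-spaces tangent to the unit sphere at independent
uniform points. A theorem of Bonnet, Dadush, Grupel, Huiberts and Livshyts
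states that, with probability at least $1-m^{-n}$, the combinatorial diameter
of $P$ is $\Omega(nm^{\frac1{n-1}})$ and $O(n^2m^{\frac1{n-1}}+n^54^n)$. We give
a short proof of this theorem.

For the upper bound, we avoid showing that any shadow path has concentrated
length. We run many shadow paths through disjoint tubes, where each has an
independent chance of at least one half of being short, and use one that is.
The required case of Borgwardt's bound on the expected shadow size is proved
in under a page. For the lower bound, we count the facets that a path must
touch, without passing to the polar polytope.
\end{abstract}

\tableofcontents

\section{Introduction}

How many edges does it take to walk between two vertices of a polytope? The
worst case over all pairs of vertices is the combinatorial diameter
$\diam(P)$, which limits what any pivot rule for the simplex method can
achieve. For $m$ facets in dimension $n$, Hirsch's conjectured bound of $m-n$
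was refuted by Santos~\cite{santos}. The classical general bounds are of order
$2^nm$, due to Barnette and Larman~\cite{barnette,larman}, and
$m^{\log_2n+O(1)}$, due to Kalai and Kleitman~\cite{KK}. Random polytopes with
many facets do much better.

\subsection{Diameter of Random Polytopes}

Let $A\subseteq\sfe$ consist of $M$ independent uniform points, where $M$ is
Poisson with mean $m$, and put
\[
P=P(A):=\{x\in\R^n:\sprod ax\le1\text{ for all }a\in A\}.
\]
We reprove the main theorem of Bonnet, Dadush, Grupel, Huiberts and
Livshyts~\cite{BDGHL}.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2,c_3>0$ such that the following holds for
all $n\ge2$ and $m\ge2^{c_1n}$. With probability at least $1-m^{-n}$, the
polyhedron $P(A)$ is bounded and
\[
c_2\,nm^{\frac1{n-1}}\le\diam(P(A))\le c_3\big(n^2m^{\frac1{n-1}}+n^54^n\big).
\]
\end{theorem}

The proof gives the slightly smaller additive term $n^{9/2}4^n$. Besides basic
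facts on polytopes and Poisson processes, it quotes two results: the
Barnette--Larman bound, in the same form as in~\cite{BDGHL}, and a classical
change of variables on the sphere.

\subsection{Prior work}

Borgwardt~\cite{B87,B99} showed that a fixed two-dimensional projection, or
\emph{shadow}, of a random spherical polytope has $O(n^2m^{1/(n-1)})$ edges in
expectation. His proof is long and covers every rotation invariant
distribution. Newman~\cite{newman} gave an elementary argument for the sphere
which loses logarithmic factors and the dependence on $n$. Lower bounds on the
expected diameter go back to Borgwardt and Huhn~\cite{BH}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is
in~\cite{BDGHL}. Its upper bound quotes Borgwardt's theorem and upgrades it to
a tail bound. A path is cut into pieces, which are shown to be local random
variables, truncated, bounded in variance, and fed into a Bernstein inequality
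for partly dependent variables. (In the arXiv version, the resulting additive
term is $n4^n\log^2(1/p)$ with $p<m^{-2n}$. At $m=4^{n(n-1)}$ this has order
at least $n^74^n$. The proof below gives the stated term for every $m$.) Its
lower bound compares $\diam(P)$ with the diameter of the polar polytope, and
then turns paths in the polar into curves on the sphere.

We keep three ideas from~\cite{BDGHL}: joining the points of a net by shadow
paths, making short connections by applying the Barnette--Larman bound to the
vertices above a hyperplane, and a union bound over discretized curves. Our
Lemmas~\ref{lem:density}, \ref{lem:local} and~\ref{lem:chains} are streamlined
forms of their arguments. The device that replaces concentration, namely trying
many disjoint corridors, is borrowed from Kesten's work on upper tails in
first-passage percolation~\cite{kesten}. Our proof of the shadow bound compares
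the boundary of each normal cone with its volume. For fixed, well-conditioned
polytopes such comparisons appear in~\cite{BDEHN,DH,BC}.

\subsection{Proof Overview}

Each vertex of $P$ corresponds to a spherical cap that has $n$ points of $A$ on
its boundary and none in its interior. With high probability, all of these caps
have radius at most $\eps\approx(n\log m/m)^{1/(n-1)}$.

\subsubsection{The Upper Bound}

To bound a distance we need only one short path, so we are free to try many.
Given two orthogonal objectives, take about $n\log m$ parallel translates of
the segment between them, spaced $12\eps$ apart. By Markov's inequality, each
translate has probability at least $1/2$ of carrying a path of length
$O(n^2m^{1/(n-1)})$ whose caps stay in a thin tube around it. The existence of
such a path depends only on the points of $A$ in the tube, and the tubes are
disjoint. Hence all attempts fail with probability $m^{-\Omega(n)}$, which
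allows a union bound over a net. The translates can be packed in $n-2$
dimensions, so the successful one is close by, and the Barnette--Larman bound
pays for the detour.

\subsubsection{The Lower Bound}

A path with $D$ edges touches at most $n+D$ facets, and each of its points lies
on at least $n-1$ facets. On any path between two opposite vertices, we find
$\Omega(m^{1/(n-1)})$ points of which no two share a facet. This gives the
bound, including the factor $n$.

\subsection{Organization}

Section~\ref{sec:prelims} collects the facts we need about caps and Poisson
processes. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of
Theorem~\ref{thm:main}. A reader who is content to quote Borgwardt's theorem
can skip Lemma~\ref{lem:mecke} and the proof of Lemma~\ref{lem:shadow}.

\section{Preliminaries}\label{sec:prelims}

Write $R:=m^{1/(n-1)}$. Since $R\ge2^{c_1}$, we may assume throughout that $R$
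exceeds any given absolute constant. All constants in $O(\cdot)$ and
$\Omega(\cdot)$ are absolute. The unit ball is $\ball$ and its volume is
$\kappa_n$. For nonzero $x,y$, we write $\angle(x,y)$ for their angle and put
$\angle(x,A):=\min_{a\in A}\angle(x,a)$. Distances on the sphere are angles,
and $C(y,r):=\{a\in\sfe:\angle(a,y)\le r\}$.

Almost surely, any $n$ points of $A$ are linearly independent and no $n+1$ lie
on an affine hyperplane, and we assume this from now on. For $x\in\partial P$,
let $A_x:=\{a\in A:\sprod ax=1\}$ be the set of tight constraints. Then
$|A_v|=n$ for every vertex $v$, and two vertices are adjacent exactly when they
share $n-1$ tight constraints.

For $\|x\|\ge1$, define the cap of $x$ and its radius $r_x<\pi/2$ by
\[
C_x:=\{a\in\sfe:\sprod ax\ge1\}=C(x,r_x),\qquad \cos r_x=1/\|x\|.
\]
A point $x$ lies in $\partial P$ exactly when
$\max_{a\in A}\sprod ax=1$. Therefore
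\begin{equation}\label{eq:caps}
r_x=\angle(x,A)\quad\text{and}\quad A_x=A\cap C_x\qquad\text{for }x\in\partial P.
\end{equation}
We say that a vertex $v$ \emph{covers} $y\ne0$ if $\angle(y,v)\le r_v$. In that
case $C_v\subseteq C(y,2r_v)$. Every vertex covers itself. A vertex $v$
maximizing $\sprod y\cdot$ over $P$ covers $y$, because $y/\|y\|\in P$ gives
$\sprod{y/\|y\|}v\ge1$.

\subsection{Cap Volumes}

Let $\sigma$ be the uniform probability measure on $\sfe$, and let $\sigma(r)$
be the measure of a cap of radius $r$. An \emph{$r$-net} is a maximal subset of
$\sfe$ with pairwise angles greater than $r$. Every direction is within angle
$r$ of such a set.

\begin{lemma}\label{lem:caps}
Let $0<r\le\pi$ and $t\ge1$. Then $\sigma(tr)\le t^{n-1}\sigma(r)$ and
$(r/\pi)^{n-1}\le\sigma(r)\le r^{n-1}$. An $r$-net has at most $1/\sigma(r/2)$
points, of which at most $(2t+1)^{n-1}$ lie in any cap of radius $tr$.
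\end{lemma}

\begin{proof}
We have $\sigma(r)=\beta\int_0^r\sin^{n-2}\theta\,d\theta$, where
$1/\beta\ge\int_0^{\pi/2}\sin^{n-2}\theta\cos\theta\,d\theta=1/(n-1)$. This
gives $\sigma(r)\le r^{n-1}$. The first inequality follows by substitution from
$\sin(t\theta)\le t\sin\theta$ for $0\le t\theta\le\pi$, and $t=\pi/r$ gives
the lower bound on $\sigma(r)$. For the last sentence, compare measures, using
that the caps of radius $r/2$ around the net points are disjoint.
\end{proof}

\subsection{Poisson Processes}

The restrictions of $A$ to disjoint sets are independent, and $|A\cap T|$ is
Poisson with mean $m\sigma(T)$. If $X$ is Poisson with mean $\lambda$, then
$\Pr[X=0]=e^{-\lambda}$ and
\begin{equation}\label{eq:tail}
\Pr[X\ge t]\le\E[e^{X-t}]=e^{(e-1)\lambda-t}.
\end{equation}

For a finite set $I\subseteq\R^n$, let $\Delta(I)$ be the $|I|$-dimensional
volume of the parallelepiped it spans. For $\|x\|>1$, let $\E_x$ denote
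expectation over $I=\{a_1,\dots,a_n\}$, where the $a_i$ are independent and
uniform on $\{a\in\sfe:\sprod ax=1\}$. The spherical Blaschke--Petkantschin
formula (\cite[Theorem~4]{miles}; see also \cite[Lemma~7]{LRSW}) states that,
for $n\ge3$ and measurable $g\ge0$,
\begin{equation}\label{eq:BP}
\int g(I)\,d\sigma^n(I)=\gamma_n\int_0^1\!\!\int_{\sfe}
\E_{\theta/p}[\Delta(I)g(I)]\,\frac{(1-p^2)^{n(n-3)/2}}p\,d\sigma(\theta)\,dp,
\end{equation}
where $\gamma_n>0$ depends only on $n$. (The references write
$\vol_{n-1}(\conv I)=\Delta(I)/((n-1)!\,p)$ in the integrand.) All that matters
for us is the weight $\Delta(I)$.

\begin{lemma}\label{lem:mecke}
For $n\ge3$ there is a measure $\mu$ on $\{x:\|x\|>1\}$ such that, for all
measurable $f\ge0$,
\[
\E\sum_{v\text{ vertex of }P}f(v,A_v)=\int\E_x[\Delta(I)f(x,I)]\,d\mu(x).
\]
\end{lemma}

\begin{proof}
For an $n$-set $I$, let $x(I)$ solve $\sprod ax=1$ for all $a\in I$. A set
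$I\subseteq A$ is the tight set of a vertex exactly when $A\setminus I$ misses
$C_{x(I)}$. By the Mecke formula \cite[Corollary~3.2.3]{SW}, the left side
equals $\frac{m^n}{n!}\int e^{-m\sigma(C_{x(I)})}f(x(I),I)\,d\sigma^n(I)$.
Apply~\eqref{eq:BP}, and absorb into $\mu$ every factor that depends only on
$x=\theta/p$.
\end{proof}

\subsection{Density Estimates}

Define $L$, $\eps$ and $\eta$ by
\[
L:=10n\ln m,\qquad m\sigma(\eps)=L,\qquad\eta:=\eps/n.
\]
Since $L^{1/(n-1)}\le20\ln R$, we have $L<m$, and Lemma~\ref{lem:caps} gives
$\eps\le20\pi(\ln R)/R\le1/2$. Fix an $\eta$-net $N$. By the same lemma,
$|N|\le(2n)^{n-1}/\sigma(\eps)\le m^n$.

\begin{lemma}\label{lem:density}
Let $\D$ be the event that every $y\in\sfe$ satisfies $\angle(y,A)\le\eps$ and
$|A\cap C(y,2\eps+\eta)|\le2^{n+2}L$. Then $\Pr[\D]\ge1-m^{-2n}$.
\end{lemma}

\begin{proof}
It suffices that, for each $u\in N$, the cap $C(u,\eps-\eta)$ meets $A$ and the
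cap $C(u,2\eps+2\eta)$ contains at most $2^{n+2}L$ points of $A$. By
Lemma~\ref{lem:caps}, the expected number of points is at least $L/e$ in the
first cap and at most $e2^{n-1}L$ in the second. By~\eqref{eq:tail}, each
requirement fails with probability at most $e^{-L/e}$. Finally,
$2|N|e^{-L/e}\le m^{-2n}$.
\end{proof}

On $\D$, the polyhedron $P$ is bounded, and $r_v\le\eps$ for every vertex $v$
by~\eqref{eq:caps}.

\section{Shadow size and upper bounding the diameter}\label{sec:upper}

This section proves the following bound. We first show how to make short
connections, then bound the expected length of a long one, and then show that
one of many independent long connections is short.

\begin{theorem}[Upper bound]\label{thm:upper}
With probability at least $1-2m^{-2n}$, the event $\D$ holds and
$\diam(P)=O(n^2R+n^{9/2}4^n)$.
\end{theorem}

\subsection{Connecting nearby objectives}

We use the Barnette--Larman bound in the form given by Eisenbrand, H\"ahnle,
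Razborov and Rothvo\ss.

\begin{theorem}[\cite{EHRR}]\label{thm:BL}
Suppose that the nodes of a graph are $n$-element subsets of a $k$-element set,
and that any two nodes $I,I'$ are joined by a path whose nodes all contain
$I\cap I'$. Then the graph has diameter at most $2^{n-1}k$.
\end{theorem}

\begin{lemma}\label{lem:local}
Let $U:=2^{2n+1}L$. On $\D$, if the vertices $v,v'$ cover $y,y'\in\sfe$
respectively, then they are joined by a path of length at most
$(1+\angle(y,y')/\eta)\,U$.
\end{lemma}

\begin{proof}
Cut a shortest arc from $y$ to $y'$ into pieces of length at most $\eta$, and
choose a vertex covering each cut point. This reduces the claim to the bound
$U$ in the case $\angle(y,y')\le\eta$.

Let $V$ be the set of vertices $x$ with
$\sprod yx\ge h:=\cos(\eps+\eta)/\cos\eps>0$. Recall that
$\sprod yx=\cos\angle(y,x)/\cos r_x$ and $r_x\le\eps$. For $x\in\{v,v'\}$ we
have $\angle(y,x)\le r_x+\eta$, so
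\[
\sprod yx\ge\cos\eta-\tan r_x\sin\eta\ge\cos\eta-\tan\eps\sin\eta=h.
\]
Thus $v,v'\in V$. Conversely, each $x\in V$ has
$\cos\angle(y,x)\ge h\cos\eps=\cos(\eps+\eta)$, and hence
$A_x\subseteq C(y,2\eps+\eta)$. So at most $2^{n+2}L$ constraints are tight at
vertices of $V$.

Given $x,x'\in V$, consider the face on which $A_x\cap A_{x'}$ is tight. From
both vertices we can walk within this face, never decreasing $\sprod y\cdot$,
to a common maximizer. These walks stay in $V$. Theorem~\ref{thm:BL} therefore
applies to the graph induced on $V$, and gives the bound
$2^{n-1}\cdot2^{n+2}L=U$.
\end{proof}

\subsection{The expected size of the shadow}

Let $W\subseteq\R^n$ be a two-dimensional subspace. Let $X_W$ count the pairs
$(v,a)$ such that $v$ is a vertex, $r_v\le\eps$, $a\in A_v$, and
$W\cap\cone(A_v\setminus a)\ne\{0\}$. The cones $\cone(A_v\setminus a)$ are the
normal cones of the edges at $v$. So on $\D$, at most $X_W$ edges are optimal
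for some nonzero objective in $W$.

\begin{lemma}\label{lem:shadow}
If $n\ge3$ and $\eps\le1/\sqrt n$, then $\E[X_W]\le64n^2R$.
\end{lemma}

\begin{proof}
Below, $\sum_v$ runs over the vertices with $r_v\le\eps$. They satisfy
$\|v\|^{n-1}\le(1-\frac1{2n})^{-(n-1)}\le2$.

\emph{Step 1: from crossings to areas.} By rotation invariance, we may take $W$
uniformly random and independent of $A$. Fix $A$ and a pair $(v,a)$, and let
$K:=\cone(A_v\setminus a)$. Then $W$ meets the span of $K$ in a uniformly
random line, so
$\Pr[W\cap K\ne\{0\}]\le2\vol_{n-1}(K\cap\ball)/\kappa_{n-1}$. If
$y=\sum_i\lambda_ia_i\in K\cap\ball$, then
$\sum_i\lambda_i=\sprod yv\le\|v\|$. Hence $K\cap\ball$ lies in the simplex
$\|v\|\conv(\{0\}\cup(A_v\setminus a))$, whose volume is at most
$2\Delta(A_v\setminus a)/(n-1)!$. It follows that
\begin{equation}\label{eq:s1}
\E[X_W]\le\frac4{(n-1)!\,\kappa_{n-1}}\,
\E\sum_v\sum_{a\in A_v}\Delta(A_v\setminus a).
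\end{equation}

\emph{Step 2: from areas to volumes.} Fix $x$ with $0<r:=r_x\le\eps<\pi/4$.
Under $\E_x$, condition on $a_1,\dots,a_{n-1}$, and let $b$ be a unit vector
orthogonal to them. Then $\Delta(I)=\Delta(I\setminus a_n)\,|\sprod{a_n}b|$.
We have $a_n=(\cos r)\,x/\|x\|+(\sin r)\,\xi$, with $\xi$ uniform on the unit
sphere of $x^\perp$. Writing $\alpha:=\sprod b{x/\|x\|}$, we get
\[
q:=\E\sprod{a_n}b^2=\alpha^2\cos^2r+(1-\alpha^2)\frac{\sin^2r}{n-1}
\ge\frac{\sin^2r}{n-1}.
\]
By Cauchy--Schwarz, $\E|\sprod{a_n}b|\le\sqrt q\le q\sqrt{n-1}/\sin r$.
Multiply by $\Delta(I\setminus a_n)^2$ and average over $a_1,\dots,a_{n-1}$ to
obtain
\[
\E_x[\Delta(I)\,\Delta(I\setminus a_n)]\le
\frac{\sqrt{n-1}}{\sin r_x}\,\E_x[\Delta(I)^2].
\]
The same holds for each $a_i$. Summing over $i$, integrating against $\mu$ and
using Lemma~\ref{lem:mecke} on both sides gives
\begin{equation}\label{eq:s2}
\E\sum_v\sum_{a\in A_v}\Delta(A_v\setminus a)\le
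n\sqrt{n-1}\;\E\sum_v\frac{\Delta(A_v)}{\sin r_v}.
\end{equation}

\emph{Step 3: summing the volumes.} The simplex $\conv(\{0\}\cup A_v)$ has
volume $\Delta(A_v)/n!$. It lies in $\ball$ and in the normal cone of $v$, so
these simplices have disjoint interiors. Each nonzero $y$ in the simplex is
covered by $v$, whence $\angle(y,A)\le2r_v\le\pi\sin r_v$. Moreover, for fixed
$y$, Lemma~\ref{lem:caps} gives $\Pr[\angle(y,A)<1/t]\le mt^{-(n-1)}$ for
$t\ge R$, and so
$\E[1/\angle(y,A)]\le R+\int_R^\infty mt^{-(n-1)}\,dt\le2R$. Therefore
\begin{equation}\label{eq:s3}
\E\sum_v\frac{\Delta(A_v)}{\sin r_v}\le
\pi\,n!\int_{\ball}\E\frac1{\angle(y,A)}\,dy\le2\pi\,n!\,\kappa_nR.
\end{equation}

Finally,
$\kappa_n/\kappa_{n-1}=\int_{-1}^1(1-t^2)^{(n-1)/2}\,dt\le\sqrt{2\pi/(n-1)}$.
Combining this with \eqref{eq:s1}--\eqref{eq:s3} gives
$\E[X_W]\le8\pi\sqrt{2\pi}\,n^2R\le64n^2R$.
\end{proof}

\subsection{Independent routes}

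For $n\ge3$, put $k:=L^{1/(n-2)}$ and $s:=12k\eps$.

\begin{lemma}\label{lem:routes}
Suppose that $n\ge3$ and $s\le1/\sqrt n$, and fix orthogonal $u,w\in\sfe$. With
probability at least $1-2^{-L}$, some path of length at most $256n^2R$ starts
at a vertex covering a point of $C(u,s)$ and ends at a vertex covering a point
of $C(w,s)$.
\end{lemma}

\begin{proof}
In the ball of radius $s$ in $\{u,w\}^\perp\cong\R^{n-2}$, choose a maximal set
$Z$ with pairwise Euclidean distances greater than $12\eps$. The balls of
radius $12\eps$ around $Z$ cover that ball, so $|Z|\ge k^{n-2}=L$. For
$z\in Z$, define a segment and a tube by
\[
J_z:=[u+z,\,w+z],\qquad T_z:=\bigcup_{y\in J_z}C(y,2\eps).
\]
The tubes are disjoint. Indeed, let $y\in J_z$ and $y'\in J_{z'}$ with
$z\ne z'$. These points have norm at most $\sqrt2$ and are more than $12\eps$
apart. Both lie on the hyperplane $\sprod{u+w}\cdot=1$, which is at distance
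$1/\sqrt2$ from the origin. Computing the area of the triangle $0yy'$ in two
ways gives $2\sin\angle(y,y')\ge12\eps/\sqrt2$, so $\angle(y,y')>4\eps$.

Let $G_z$ be the event that there is a path of length at most $256n^2R$, from a
vertex covering $u+z$ to a vertex covering $w+z$, all of whose vertices $v$
satisfy $C_v\subseteq T_z$. Whether a point $x$ is a vertex, and if so which
constraints are tight at it, is determined by $A\cap C_x$. Adjacency is
determined by the tight constraints. So $G_z$ depends only on $A\cap T_z$, and
the events $G_z$ are independent.

Let $W$ be the span of $J_z$. By Lemmas~\ref{lem:density}
and~\ref{lem:shadow} and Markov's inequality, with probability at least $1/2$
both $\D$ and $X_W\le256n^2R$ hold. In that case, move the objective $y$ along
$J_z$ and follow the optimal vertex. This gives a simple path from a maximizer
of $u+z$ to a maximizer of $w+z$, in which every vertex and every edge is
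optimal for some $y\in J_z$. The path has at most $X_W$ edges. Each of its
vertices covers a point of $J_z$, so its cap lies in $T_z$. Thus
$\Pr[G_z]\ge1/2$.

Consequently some $G_z$ occurs with probability at least $1-2^{-L}$. This
proves the lemma, since $\angle(u,u+z)=\angle(w,w+z)=\arctan\|z\|\le s$.
\end{proof}

\subsection{Upper bound on the diameter}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n=2$, then on $\D$ the polygon $P$ has $|A|$ edges, and
$\Pr[|A|\ge3m]\le e^{-m}\le m^{-4}$ by~\eqref{eq:tail}. So let $n\ge3$. We show
that, with the required probability, $\D$ holds and
\begin{equation}\label{eq:diam}
\diam(P)=O(n^2R+n^{3/2}kU).
\end{equation}
If $s>1/\sqrt n$, then $\pi/\eta=12\pi nk/s\le12\pi n^{3/2}k$, and
Lemma~\ref{lem:local} alone gives~\eqref{eq:diam} on $\D$.

Suppose that $s\le1/\sqrt n$. For each pair $u,u'\in N$, fix a unit vector $w$
orthogonal to both, and apply Lemma~\ref{lem:routes} to $(u,w)$ and to
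$(u',w)$. All of these paths exist, except with probability
$2|N|^22^{-L}\le m^{-2n}$. Assume that they do and that $\D$ holds. Given
vertices $v,v'$, choose $u,u'\in N$ within angle $\eta$ of them. By
Lemma~\ref{lem:local}, we can join $v$ and $v'$ to the starts of the two
corresponding paths in at most $(2+s/\eta)U$ steps each, and we can join the
ends of these paths in at most $(1+2s/\eta)U$ steps. Since $s/\eta=12nk$, this
proves~\eqref{eq:diam}.

It remains to bound $n^{3/2}kU=2n^{3/2}4^nkL$, where $L=10n(n-1)\ln R$. If
$R\le5^n$, then $L\le17n^3$ and $k\le(17n^3)^{1/(n-2)}=O(1)$, so this term is
$O(n^{9/2}4^n)$. If $R>5^n$, then $n\le\ln R$, $4^n\le R^{0.9}$ and
$k\le L\le10\ln^3R$, so it is $O(R^{0.9}\ln^8R)=O(R)$.
\end{proof}

\section{Lower Bounding the Diameter of \texorpdfstring{$P(A)$}{P(A)}}
\label{sec:lower}

Put $r:=20\pi/R$ and $\ell:=\lfloor1/(3r)\rfloor$, so that $\ell=\Omega(R)$ and
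$\ell\ge\max(8,\ln R)$. Fix an $r$-net $N'$. A \emph{chain} is a sequence
$y_1,\dots,y_\ell\in N'$ in which all pairwise angles exceed $2r$ and
consecutive angles are at most $7r$.

\begin{lemma}\label{lem:chains}
With probability at least $1-m^{-2n}$, every chain has at least $\ell/2$
indices $i$ with $\angle(y_i,A)\le r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:caps}, we have $m\sigma(r)\ge20^{n-1}\ge2(n-1)(2n+5)$ and
$|N'|\le m$, and there are at most $m\,15^{(n-1)\ell}$ chains. The caps
$C(y_i,r)$ of a chain are disjoint, so at least half of them miss $A$ with
probability at most $2^\ell e^{-m\sigma(r)\ell/2}$. Since
$2\cdot15^{n-1}\le e^{4(n-1)}$ and $e^{(n-1)\ell}\ge m$, the total failure
probability is at most $m\,e^{-(n-1)(2n+1)\ell}\le m^{-2n}$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
If $\D$ and the event of Lemma~\ref{lem:chains} hold, then
$\diam(P)\ge n\ell/8=\Omega(nR)$.
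\end{theorem}

\begin{proof}
Let $v$ and $v'$ be vertices covering $e_1$ and $-e_1$, so that
$\angle(v,v')\ge\pi-2\eps\ge2$. View a shortest path from $v$ to $v'$, with $D$
edges, as a continuous curve in $\partial P$. Set $x_1:=v$, and for $i<\ell$
let $x_{i+1}$ be the last point of the curve within angle $5r$ of $x_i$. As
$5r\ell<2$, we have $\angle(x_i,v')\ge2-5r(i-1)>5r$. Hence
$\angle(x_i,x_{i+1})=5r$ by continuity, and $\angle(x_i,x_j)\ge5r$ whenever
$i<j$.

Choose $y_i\in N'$ within angle $r$ of $x_i$. These points form a chain, so at
least $\ell/2$ indices satisfy $\angle(x_i,A)\le2r$. For those indices,
\eqref{eq:caps} gives $A_{x_i}\subseteq C(x_i,2r)$, so the sets $A_{x_i}$ are
pairwise disjoint. Each has at least $n-1$ elements, because $x_i$ lies on an
edge. On the other hand, the path starts with $n$ tight constraints and each
step makes one further constraint tight. Therefore $n+D\ge(n-1)\ell/2$, and
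$D\ge(n-1)(\ell/2-2)\ge n\ell/8$.
\end{proof}

By Theorem~\ref{thm:upper}, Lemma~\ref{lem:chains} and Theorem~\ref{thm:lower},
both bounds hold with probability at least $1-3m^{-2n}\ge1-m^{-n}$. This proves
Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{barnette}
D.~Barnette.
\newblock An upper bound for the diameter of a polytope.
\newblock {\em Discrete Mathematics}, 10(1):9--13, 1974.

\bibitem{BC}
A.~E. Black and F.~Criado.
\newblock Random shadows of fixed polytopes.
\newblock arXiv:2406.06936, 2024.

\bibitem{BDEHN}
N.~Bonifas, M.~Di~Summa, F.~Eisenbrand, N.~H\"ahnle, and M.~Niemeier.
\newblock On sub-determinants and the diameter of polyhedra.
\newblock {\em Discrete \& Computational Geometry}, 52(1):102--115, 2014.

\bibitem{BDGHL}
G.~Bonnet, D.~Dadush, U.~Grupel, S.~Huiberts, and G.~Livshyts.
\newblock Asymptotic bounds on the combinatorial diameter of random polytopes.
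\newblock In {\em 38th International Symposium on Computational Geometry},
LIPIcs 224, 18:1--18:15, 2022. Full version: arXiv:2112.13027.

\bibitem{B87}
K.~H. Borgwardt.
\newblock {\em The Simplex Method: A Probabilistic Analysis}.
\newblock Springer, 1987.

\bibitem{B99}
K.~H. Borgwardt.
\newblock Erratum: A sharp upper bound for the expected number of shadow
vertices in LP-polyhedra under orthogonal projection on two-dimensional planes.
\newblock {\em Mathematics of Operations Research}, 24(4):925--984, 1999.

\bibitem{BH}
K.~H. Borgwardt and P.~Huhn.
\newblock A lower bound on the average number of pivot-steps for solving linear
programs valid for all variants of the simplex-algorithm.
\newblock {\em Mathematical Methods of Operations Research}, 49(2):175--210,
1999.

\bibitem{DH}
D.~Dadush and N.~H\"ahnle.
\newblock On the shadow simplex method for curved polyhedra.
\newblock {\em Discrete \& Computational Geometry}, 56(4):882--909, 2016.

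\bibitem{EHRR}
F.~Eisenbrand, N.~H\"ahnle, A.~Razborov, and T.~Rothvo\ss.
\newblock Diameter of polyhedra: Limits of abstraction.
\newblock {\em Mathematics of Operations Research}, 35(4):786--794, 2010.

\bibitem{KK}
G.~Kalai and D.~J. Kleitman.
\newblock A quasi-polynomial bound for the diameter of graphs of polyhedra.
\newblock {\em Bulletin of the American Mathematical Society}, 26(2):315--316,
1992.

\bibitem{kesten}
H.~Kesten.
\newblock Aspects of first passage percolation.
\newblock In {\em \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV},
Lecture Notes in Mathematics 1180, 125--264. Springer, 1986.

\bibitem{larman}
D.~G. Larman.
\newblock Paths on polytopes.
\newblock {\em Proceedings of the London Mathematical Society (3)},
20(1):161--178, 1970.

\bibitem{LRSW}
B.~Leroux, L.~Rademacher, C.~Sch\"utt, and E.~M. Werner.
\newblock Expected extremal area of facets of random polytopes.
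\newblock arXiv:2501.08614, 2025.

\bibitem{miles}
R.~E. Miles.
\newblock Isotropic random simplices.
\newblock {\em Advances in Applied Probability}, 3(2):353--382, 1971.

\bibitem{newman}
A.~Newman.
\newblock On the complexity of random polytopes.
\newblock arXiv:1904.10225, 2019.

\bibitem{santos}
F.~Santos.
\newblock A counterexample to the Hirsch conjecture.
\newblock {\em Annals of Mathematics}, 176(1):383--412, 2012.

\bibitem{SW}
R.~Schneider and W.~Weil.
\newblock {\em Stochastic and Integral Geometry}.
\newblock Springer, 2008.

\end{thebibliography}

\end{document}
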